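\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
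\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modular categories and the golden ratio]
{Modular categories, twists of prime power order and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18M20; Secondary 11R18}
\begin{abstract}
A modular category whose twist matrix has order $2,3,4$ or $6$ is integral and can be described in terms of finite groups. We treat the first order at which integrality fails, with no restriction on the rank: every pseudo-unitary modular category with $T^5=I$ is a product of Fibonacci categories and a group-theoretical category. This follows from a structure theorem that assumes only the dimension. If the dimension is a power of $\sqrt5$ times a power of the golden ratio, then the category is obtained from a product of Fibonacci and pointed categories by gauging a $5$-group. The main tool is a congruence that forces the tensor product of two non-trivial simple objects to be simple. It applies to every prime power order $N$, and shows that a simple non-pointed pseudo-unitary modular category with $T^N=I$ has dimension polynomially bounded in that of any non-trivial simple object.
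\end{abstract}
\maketitle

\section{Introduction}
Modular categories can be sorted by rank or by the order $N$ of the twist matrix $T$. There are finitely many of each rank \cite{BNRW}, and the possible modular data have been listed in low rank \cite{RSW,NRW}. Fixing $N$ leaves the rank unbounded, so this second problem cannot be settled by enumeration. It is the analogue of describing the finite groups of a given exponent.

Bruillard and Rowell \cite{BR} showed that a modular category with $N\in\{2,3,4,6\}$ is integral. They deduced that it is group-theoretical for $N\le4$ and solvable for $N=6$, and they left the other orders open. The divisibility theorem that they hoped for was later proved in \cite{BNRW}: $N$ and $\dim(\CC)$ have the same prime ideal divisors. However, as they anticipated, this says nothing about the algebraic units that occur as factors of dimensions. Subsequent classifications concern $N=2$ \cite{WW}, categories with at most three distinct twists \cite{Sch}, or particular dimensions such as $p^2$ \cite{Yu}.

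The first missing order is $N=5$, where the units are powers of $\ph=(1+\sqrt5)/2$ up to sign. The basic examples are the \emph{Fibonacci categories} $\Fib$ and $\Fib^{\rev}$. They have one non-trivial simple object $\tau$, with $\tau\ot\tau\cong\one\oplus\tau$, dimension $\ph$ and twist $e^{\pm4\pi i/5}$. Their global dimension is $\sqrt5\,\ph$. Call a fusion category \emph{simple} if it has no non-trivial proper fusion subcategory. We prove:

\begin{thm}
Let $\CC$ be a pseudo-unitary modular category.
\begin{enumerate}
\item[(a)] $T^5=I$ if and only if
$$\CC\cong\Fib^{\boxtimes a}\boxtimes(\Fib^{\rev})^{\boxtimes b}\boxtimes\II,$$
where $\II$ is a modular subcategory of $\Rep(D^\omega G)$, the finite group $G$ has exponent dividing $5$, and the class $\omega$ is trivial on all cyclic subgroups.
\item[(b)] If $\dim(\CC)=(\sqrt5)^v\ph^k$ with $v,k\in\Z$, then $\CC$ is obtained by gauging a $5$-group from the product of $k$ Fibonacci categories and a pointed category.
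\item[(c)] For each prime power $N$ there is a constant $c_N$ such that, if $\CC$ is simple and non-pointed with $T^N=I$, then $\dim(\CC)\le\dim(X)^{c_N}$ for every simple object $X\not\cong\one$.
\end{enumerate}
\end{thm}

These are Theorems \ref{five}, \ref{golden} and \ref{poly} respectively. The hypothesis of (b) says exactly that the order of $T$ is some power of $5$ and that $\dim(\CC)\in\Q(\sqrt5)$. Statement (b) is an irrational counterpart of the theorem that fusion categories of prime power dimension are nilpotent \cite[Theorem 8.28]{ENO}. It has a version without braiding, Corollary \ref{fusion}. Categories generated by Fibonacci objects, alone or together with invertible objects, have been classified by He and Liu \cite{HL1,HL2}. Here the difficulty is to show that a Fibonacci object is present at all.

The proofs rest on two observations. First, when $N$ is a power of $p$, reduction modulo a prime over $p$ discards every simple object whose dimension is not a unit. Second, a congruence in the manner of Blichfeldt, taken in two variables, counts the remaining objects $X$ for which $X\ot Y$ is simple. If $Y$ is small and has unit dimension, the count vanishes modulo $p$. Then $X=\one$ is not the only solution, and $\CC$ is not simple. For $p=5$ we combine the resulting lower bounds on dimensions with inequalities derived from an identity of Coste and Gannon \cite{CG}.

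Section \ref{prelim} fixes notation and records consequences of Galois symmetry. Section \ref{primepower} contains the congruence and the proof of (c). We prove (b) in Section \ref{goldensec} and (a) in Section \ref{fivesec}, and discuss what remains open in Section \ref{conclusions}.

\section{Notation}\label{prelim}
We refer to \cite{EGNO} for the general theory. Throughout, $\CC$ is a modular category over $\mathbb C$ that is \emph{pseudo-unitary}, in the sense that $d_X:=\dim(X)=\FPdim(X)$ for all simple $X$. Sums over capital letters run over isomorphism classes of simple objects. We put $D=\dim(\CC)$ and $f_X=D/d_X^2$, so that $\sum_X1/f_X=1$. The twists are $\theta_X$, the fusion coefficients are $N_{XY}^Z$, and $S$ is normalized by $S_{\one X}=d_X$. With $p_+=\sum_X\theta_Xd_X^2$ we have $|p_+|^2=D$ and
\begin{equation}\label{twisteq}
STS=p_+T^{-1}ST^{-1},\qquad \theta_X\theta_YS_{X^*Y}=\sum_ZN_{XY}^Z\theta_Zd_Z.
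\end{equation}

Let $K$ be the Grothendieck ring, with the Hermitian form on $K\ot\mathbb C$ for which the simple objects are orthonormal. Its characters are $\chi_X(Y)=S_{XY}/d_X$. They satisfy $|\chi_X(Y)|\le d_Y$, $\overline{\chi_X(Y)}=\chi_X(Y^*)=\chi_{X^*}(Y)$ and
\begin{equation}\label{orth}
\ip yz=\sum_X\frac{\chi_X(y)\overline{\chi_X(z)}}{f_X},\qquad
\sum_Y\chi_X(Y)\chi_Z(Y)=\delta_{X,Z^*}f_X.
\end{equation}

Fix $N$ with $T^N=I$ and a primitive $N$th root of unity $\zeta_N$. We use the following known facts.
\begin{enumerate}
\item[(F1)] Each $f_X$ is an algebraic integer \cite[Lemma 1.2]{EG}. The entries of $S$ lie in $\Z[\zeta_N]$ \cite[Prop. 5.7]{NS}. The same prime ideals divide $D$ and the order of $T$ \cite[Theorem 3.9]{BNRW}.
\item[(F2)] $\Gal(\Q(\zeta_N)/\Q)$ permutes the simple objects by $\chi_{\sigma X}=\sigma\circ\chi_X$. We have $f_{\sigma X}=\sigma(f_X)$ and $\theta_{\sigma X}=\theta_{\sigma\one}\,\sigma^2(\theta_X)$ \cite[Theorem II]{DLN}.
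\item[(F3)] For $l\ge1$ put
$$r_l^W=\frac1D\Big(\sum_AS_{WA}\theta_A^{\,l}A\Big)\Big(\sum_Ad_A\theta_A^{-l}A\Big)\in K\ot\mathbb C.$$
Up to a power of $\theta_W$, the coefficient $\ip{r_l^W}Y$ is a generalized FS-indicator, the trace of the rotation of $\mathrm{Hom}(W,Y^{\ot l})$ \cite[Prop. 6.1]{NS}. In particular it is a sum of $\ip{Y^l}W$ roots of unity of order dividing $lN$. The second indicator $\ip{r_2^{\one}}Y$ is $\pm1$ if $Y\cong Y^*$ and $0$ otherwise.
\end{enumerate}

Write $B_\sigma=\sigma\one$. This object is self-dual because its character is real. From (F2) and the symmetry of $S$ we get
\begin{equation}\label{Bsigma}
d_{B_\sigma}^2=\frac D{\sigma(D)},\qquad d_{\sigma X}=d_{B_\sigma}|\sigma(d_X)|,\qquad
\chi_X(B_\sigma)=d_{B_\sigma}\frac{\sigma(d_X)}{d_X}.
\end{equation}
The next lemma supplies Adams operations on $K$. The computation is essentially that of Coste and Gannon \cite{CG}.

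\begin{lemma}\label{adams}
Let $l\ge1$ be prime to $N$ and let $\sigma(\zeta_N)=\zeta_N^l$. There is a ring automorphism $\psi_\sigma$ of $K$ with $\chi_X\circ\psi_\sigma=\chi_{\sigma X}$ for all $X$. Moreover:
\begin{enumerate}
\item[(i)] $|\ip{\psi_\sigma Y}W|\le\ip{Y^l}W$, and $\ip{\psi_\sigma Y}\one=\ip{r_l^\one}Y$.
\item[(ii)] $B_\sigma\psi_\sigma(Y)=\pm\sigma Y$, with the sign of $\sigma(d_Y)$. In particular $B_\sigma$ is a unit of $K$.
\item[(iii)] If $N_{XY}^Z\ne0$ then $d_Y^{-l}\le|\sigma(d_Z/d_X)|\le d_Y^{\,l}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula defines an automorphism of $K\ot\mathbb C$ of finite order. The numbers $\ip{\psi_\sigma Y}W$ are rational, since the Galois group permutes the terms of their expansion \eqref{orth}. Put
$$\Gamma_l(W,X)=\frac{(ST^lS)_{WX}}D=\sum_A\frac{\theta_A^{\,l}\chi_A(W)\chi_A(X)}{f_A}.$$
Let $\pi=\sigma^{-1}$ and $c=\theta_{\pi\one}$. By (F2) we have $\pi(\theta_A)=(\theta_{\pi A}/c)^l$, so $\Gamma_l=c^l\pi(\Gamma_1)$. Evaluating $\Gamma_1$ by \eqref{twisteq} gives
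$$\chi_X(r_l^W)=f_X\,\Gamma_l(W,X)\overline{\Gamma_l(\one,X)}
=f_X\,\pi\Big(\frac{\chi_X(W)}{f_X\theta_W}\Big).$$
By \eqref{orth} this means $\ip{r_l^W}Y=\pi(\theta_W)^{-1}\ip W{\psi_\sigma Y}$. Now (F3) shows that $\psi_\sigma$ preserves $K$ and satisfies (i).

For (ii), we have $\chi_X(\sigma Y)=d_{\sigma Y}\,\sigma(S_{XY}/d_Y)/d_X$. By \eqref{Bsigma} this equals $\chi_X(B_\sigma)\,\sigma(\chi_X(Y))$ times the sign of $\sigma(d_Y)$.

For (iii), apply the signed permutation $B_\sigma\psi_\sigma$ to the product $XY$. It follows that $\sigma Z$ occurs in $(\sigma X)\psi_\sigma(Y)$, hence in $(\sigma X)Y^l$ by (i). So $d_{\sigma Z}\le d_{\sigma X}d_Y^{\,l}$, which is the upper bound. The lower bound follows from $N_{ZY^*}^X\neq0$.
\end{proof}

\begin{lemma}\label{nofactor}
Suppose $\CC$ is simple and non-pointed. If $X\ot Y$ is simple, then $X=\one$ or $Y=\one$.
\end{lemma}
\begin{proof}
By \eqref{twisteq} we have $|\chi_X(Y)|=d_Y$, so $\chi_X(YY^*)=d_Y^2$. The simple objects $A$ with $\chi_X(A)=d_A$ span a fusion subcategory, and it contains $Y\ot Y^*$. If $Y\ne\one$ then $Y$ is not invertible, so this subcategory is $\CC$. Thus $\chi_X=\chi_\one$ and $X=\one$.
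\end{proof}

\section{Twist Matrices of Prime Power Order}\label{primepower}
In this section $N>1$ is a power of a prime $p$. Let $\OO=\Z_p[\zeta_N]$, with maximal ideal $\pp$ and residue field $\mathbb F_p$. There is only one prime of $\Z[\zeta_N]$ over $p$. By (F1), each $d_X$ therefore either lies in $\pp$ or is an algebraic unit. Let $\UU$ be the set of simple objects whose dimension is a unit. Reducing the dimension of $X\ot X^*$ modulo $\pp$ shows:
\begin{equation}\label{classeq}
\text{if $X\notin\UU$, then $X\ot X^*$ contains an object of $\UU\setminus\{\one\}$.}
\end{equation}

Let $\EE=\Rep(G)$ be a Tannakian subcategory of $\CC$, with centralizer $\EE'$. The de-equivariantization $\CC_0$ of $\EE'$ is a pseudo-unitary modular category of dimension $D/|G|^2$ with $T^N=I$, and $\EE'\cong\CC_0^G$ (see \cite[Section 4]{DGNO2}). We say that $\CC$ is obtained from $\CC_0$ by \emph{gauging} $G$. The following standard argument reduces our problem to simple categories.

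\begin{lemma}\label{reduce}
Let $p$ be odd and let $\EE$ be a maximal Tannakian subcategory. Then $G$ is a $p$-group, and $\CC_0$ is the product of a pointed modular category and simple non-pointed modular categories.
\end{lemma}
\begin{proof}
A symmetric subcategory of $\CC$ or $\CC_0$ has integer dimension dividing $D$, so it is the representation category of a $p$-group. A $G$-stable symmetric subcategory of $\CC_0$ equivariantizes to a symmetric subcategory of $\CC$ containing $\EE$, so it is trivial by maximality. This applies to the M\"uger center of the pointed part $\PP$ of $\CC_0$. Hence $\PP$ is modular and $\CC_0\cong\PP\boxtimes\CC_1$ by \cite[Theorem 4.2]{Mu}.

The category $\CC_1$ has no non-trivial invertible object, and therefore no non-trivial symmetric subcategory. So each of its fusion subcategories is modular and splits off.
\end{proof}

We identify $y\in K\ot\OO$ with the function $X\mapsto\chi_X(y)$. Let $\RR$ be the $\OO$-span of the functions $(X,Z)\mapsto\chi_X(A)\chi_Z(A')$ on pairs of simple objects. It is a ring.

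\begin{prop}\label{cong}
For every simple object $Y$ and every $F\in\RR$,
$$\sum_{X,Z}N_{XY}^Z\,d_Xd_Z\,F(X,Z)\in D\OO.$$
Consequently, if $F$ is any $\OO$-valued function such that $cF\in\RR$ for some non-zero $c\in\OO$ with $D/c\in\pp$, then
\begin{equation}\label{modp}
\sum_{X,Z\in\UU}N_{XY}^Z\,d_Xd_Z\,F(X,Z)\equiv0\pmod\pp.
\end{equation}
\end{prop}
\begin{proof}
For $F(X,Z)=\chi_X(A)\chi_Z(A')$ the sum is
$$\sum_{X,Z}S_{XA}N_{XY}^ZS_{ZA'}=\chi_{A'}(Y)\sum_XS_{XA}S_{XA'}=D\,\delta_{A',A^*}\chi_{A'}(Y).$$
For the second statement apply this to $cF$ and divide by $c$. The terms with $X$ or $Z$ outside $\UU$ lie in $\pp$.
\end{proof}

\begin{theorem}\label{poly}
There is a constant $c_N$ such that, if $\CC$ is simple and non-pointed with $T^N=I$, then $D\le d_X^{\,c_N}$ for all $X\ne\one$.
\end{theorem}
\begin{proof}
By \eqref{classeq} it suffices to bound $D$ by a power of $d_Y$ for $Y\in\UU\setminus\{\one\}$. Such a $Y$ is not invertible, so $d_Y\ge\sqrt2$. Implied constants below depend only on $N$.

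Let $L$ be the maximal real subfield of $\Q(\zeta_N)$, of degree $h$ and discriminant $\delta$. Define
$$\eta_X=\prod_{\sigma\in\Gal(L/\Q)}\frac{d_X}{\sigma(d_X)},\qquad \eta(X,Z)=\eta_Z/\eta_X.$$
By \eqref{Bsigma} and Lemma \ref{adams}(ii), these are units of $L$, and every Galois conjugate of the function $\eta(X,Z)$ lies in $\RR$. Let $a_1(X,Z),\dots,a_h(X,Z)\in\Z$ be the coordinates of $\eta(X,Z)-\eta_Y$ in a fixed integral basis of $L$. Then $\delta a_s\in\RR$ for each $s$.

If $N_{XY}^Z\ne0$, Lemma \ref{adams}(iii) shows that all conjugates of $\eta(X,Z)/\eta_Y$ have modulus at most $d_Y^{4hN}$. There is $\beta>1$ such that each unit of $L$ other than $\pm1$ has a conjugate of modulus at least $\beta$. Leopoldt's conjecture holds for $L$ by Brumer's theorem \cite{Br}. So there is $j_0\ge2$ such that, for every $j\geq 0$, a unit congruent to $1$ modulo $p^{j+j_0}$ is a $p^j$th power up to sign. Take the least $j\ge0$ with $\beta^{p^j}>d_Y^{4hN}$ and put $M=p^{j+j_0}$. Then $M=O(\log d_Y)$, and when $N_{XY}^Z\ne0$ the congruence $\eta(X,Z)\equiv\eta_Y\pmod M$ forces equality.

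Consider the integer-valued function
$$F=\prod_{s=1}^h\binom{a_s-1}{M-1}.$$
By Lucas' theorem it is prime to $p$ exactly where $M$ divides all the $a_s$. So a pair $X,Z\in\UU$ contributes to the left side of \eqref{modp} only if $N_{XY}^Z\neq0$ and $\eta(X,Z)=\eta_Y$. On $\UU$ we have $\eta_X=\pm d_X^h$, so this gives $d_Z=d_Xd_Y$ and $X\ot Y\cong Z$. By Lemma \ref{nofactor} the only such pair is $(\one,Y)$. It contributes $\pm d_Y\notin\pp$, so \eqref{modp} fails.

On the other hand $cF\in\RR$ for $c=(\delta^{M-1}(M-1)!)^h$. Hence $D$ divides $c$ in $\OO$, and the norm of $D$ is at most $p^{O(M)}$. All conjugates of $D$ are at least $1$, so $D\le p^{O(M)}=d_Y^{O(1)}$.
\end{proof}

\section{Dimensions and the Golden Ratio}\label{goldensec}
In this section $D=(\sqrt5)^v\ph^k$. By (F1) we may take $N>1$ to be a power of $5$. We write $x\mapsto x'$ for the conjugation of $\Q(\sqrt5)$. Since $D'>0$ we have $v\equiv k\pmod2$.

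Suppose that $\pi\in\Gal(\Q(\zeta_N)/\Q)$ fixes $\sqrt5$. Then $B_\pi$ is invertible by \eqref{Bsigma}, and it is self-dual. The invertible objects form a $5$-group, so $B_\pi=\one$ and $\pi$ fixes all the $d_X$. Thus $d_X\in\Z[\ph]$, and by (F1)
$$d_X=(\sqrt5)^{n(X)}\ph^{i(X)}$$
for integers $n(X)\ge0$ and $i(X)$. We call $i(X)$ the \emph{level} of $X$. It is non-negative because $|d_X'|\le d_X$. The set $\UU$ is given by $n(X)=0$.

From now on $\sigma(\zeta_N)=\zeta_N^2$, so that $\sigma(\sqrt5)=-\sqrt5$. Put $\psi=\psi_\sigma$, $\widetilde X=\sigma^{-1}X$ and $B=\widetilde\one$. Then $\widetilde B=\one$, and \eqref{Bsigma} gives
\begin{equation}\label{B}
d_B=\ph^k,\qquad d_{\widetilde X}=\ph^k|d'_X|,\qquad
\chi_X(B)^2=\frac{f_X}{f_X'}=\ph^{2k-4i(X)}.
\end{equation}
In particular $n(\widetilde X)=n(X)$ and $i(\widetilde X)=k-i(X)$, so all levels lie in $[0,k]$. Lemma \ref{adams}(ii) for $\sigma^{-1}$, applied to the constituents of $\psi X$, gives $BX=\sum_W\pm\ip{\psi X}W\widetilde W$, with a plus sign at $W=\one$. Therefore
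\begin{equation}\label{BX}
\ip{BX}{\widetilde W}=|\ip{\psi X}W|\le\ip{X^2}W.
\end{equation}
Taking $W=\one$ shows that the second FS-indicator of $X$ is $\ip{\psi X}\one=\ip{B^2}X$, which is non-negative. With $\SD$ the set of self-dual simple objects, we recover the identity of Coste and Gannon \cite{CG}:
\begin{equation}\label{CG}
B^2=\sum_{W\in\SD}W,\qquad
\ip{\psi X}\one=\begin{cases}1&X\in\SD\\0&X\notin\SD.\end{cases}
\end{equation}

For an object $y$, let $\|y\|_1$ be its length and $\|y\|^2=\ip yy$.

\begin{lemma}\label{ineq}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $\ip{B^4}y\le\|B^2y\|_1\le\sum_{W\in\SD}|\chi_W(y)|^2$ for every object $y$,
\item[(ii)] $\|B^3\|^2\le5^v$, and
\item[(iii)] $f_W\le(f_W')^5$ for every simple object $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first inequality holds because $\ip{B^4}y=\ip{B^2}{B^2y}$ and $B^2$ is multiplicity-free. For the second, \eqref{CG} gives
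$$\|B^2y\|_1\le\sum_{X\in\SD}\|Xy\|^2=\sum_{X\in\SD}\ip{X^2}{yy^*}\le\Big\langle\sum_XX^2,\,yy^*\Big\rangle.$$
By \eqref{orth}, $\chi_W(\sum_XX^2)$ is $f_W$ for $W\in\SD$ and $0$ otherwise. So the last expression equals $\sum_{W\in\SD}|\chi_W(y)|^2$.

(ii) We have $\|B^3\|^2=\sum_{Y\in\SD}\ip{B^4}Y$. By (i) and \eqref{orth} this is at most $\sum_{W\in\SD}f_W$. Now use $f_W\le5^v/f_W'$ and $\sum_W1/f'_W=1$.

(iii) We count non-zero character values as Burnside did. If $\chi_W(X)\ne0$, then the mean of $|\pi\chi_W(X)|\cdot|\sigma\pi\chi_W(X)|$ over $\pi\in\Gal(\Q(\zeta_N)/\Q)$ is at least $1$, by the inequality of arithmetic and geometric means. For each $\pi$, the sum of these products over $X$ is at most $(f_Wf'_W)^{1/2}$ by Cauchy--Schwarz. So $\chi_W$ is non-zero on at most $(f_Wf'_W)^{1/2}$ simple objects. Applying Cauchy--Schwarz again,
$$\frac{f_W}{f'_W}=\chi_W(B^2)\le\sum_X|\chi_W(X)|\le f_W^{3/4}(f'_W)^{1/4}.\qedhere$$
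\end{proof}

\begin{lemma}\label{polys}
Suppose $v>0$. If $P(a,b)$ is an integer-valued polynomial of total degree at most $2v/3$, then for every simple object $Y$
$$\sum_{X,Z\in\UU}N_{XY}^Z\,d_Xd_Z\,P(i(X),i(Z))\equiv0\pmod{\sqrt5}.$$
\end{lemma}
\begin{proof}
We may take $P=\binom am\binom bn$ with $m+n\le2v/3$. Put $q=\ph^{-4}$, so that $q-1=-\sqrt5\,\ph^{-2}$. By \eqref{B} the function $q^{i(X)}$ lies in $K\ot\OO$. The Gaussian binomial coefficient
$$\binom im_{\!q}=\prod_{j=1}^m\frac{q^{i+1-j}-1}{q^j-1}$$
lies in $\Z[q]$ and is congruent to $\binom im$ modulo $\sqrt5$. Its numerator is a polynomial in $q^i$ over $\Z[\ph]$. The exponent of $\sqrt5$ in its denominator is $m+2\,\mathrm{ord}_5(m!)$, which is less than $3m/2$ for $m\ge1$. So $F=\binom{i(X)}m_{\!q}\binom{i(Z)}n_{\!q}$ satisfies $(\sqrt5)^{v-1}F\in\RR$, and \eqref{modp} applies.
\end{proof}

\begin{theorem}\label{simple}
If $\CC$ is simple and non-pointed of dimension $(\sqrt5)^v\ph^k$, then $\CC$ is a Fibonacci category.
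\end{theorem}
\begin{proof}
Since $\CC$ is non-trivial we have $T\neq I$, so $v>0$ by (F1). By \eqref{classeq} the set $\UU\setminus\{\one\}$ is not empty. Choose $U$ in it of least level $u$. Then $1\le u\le k$. In $\UU$, only $\one$ has level $0$, and so only $B$ has level $k$.

\smallskip
\emph{Step 1: lower bounds on dimensions.} Suppose $W\in\UU$ occurs in $\psi X$. By \eqref{BX}, $B$ occurs in $X^*\ot\widetilde W$, which has dimension $d_Bd_X/d_W$. With Lemma \ref{nofactor} this gives
\begin{equation}\label{triang}
d_W\le d_X,\quad\text{with equality only if $X=\one$ or $W=B$.}
\end{equation}
Now let $X\in\SD\setminus\UU$. Then $\psi X$ has dimension $d'_X\equiv0\pmod{\sqrt5}$, and $\one$ occurs in it with coefficient $1$. So some $W\in\UU\setminus\{\one\}$ also occurs in it. Together with \eqref{classeq} this proves
\begin{equation}\label{gaps}
d_X^2\ge\ph^u\ \text{ for }X\ne\one,\qquad d_X\ge\ph^u\ \text{ for }X\in\SD\setminus\{\one\}.
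\end{equation}

If $u=k$, the object $W$ just found must be $B$. Then \eqref{BX} gives $\ip{BX}\one\ne0$, so $X=B\in\UU$, which is absurd. Hence $\SD=\{\one,B\}$ and $B^2=\one+B$. As $\CC$ is simple, it has rank $2$ and is a Fibonacci category \cite{RSW}.

We therefore assume $u<k$ and seek a contradiction. The objects of $\UU\setminus\{\one,B\}$ have levels in $[u,k-u]$, so $u\le k/2$. By \eqref{triang}, no object of $\UU\setminus\{\one\}$ occurs in $\psi U$. So the unit $d'_U$ is congruent to $\ip{\psi U}\one\in\{0,1\}$ modulo $\sqrt5$. Since $d'_U\equiv3^u$, we conclude that $4\mid u$.

\smallskip
\emph{Step 2: $3u>v$.} Otherwise Lemma \ref{polys} applies to $Y=U$ and $P=\binom{b-a+u}{2u}$. If $X,Z\in\UU$ and $N_{XU}^Z\ne0$, then $|i(Z)-i(X)|\le u$. Thus $P(i(X),i(Z))$ vanishes unless $d_Z=d_Xd_U$. By Lemma \ref{nofactor} only the pair $(\one,U)$ contributes, and we get $d_U\equiv0$, which is false.

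\smallskip
\emph{Step 3: $v<k$.} Suppose $v\ge k$, so that $u>k/3$. Let $e$ be the largest power of $5$ dividing both $k$ and $u$. Since $4\mid u$, we have $e\le u/4\le k/8$. Put $P_0(a,b)=\binom{a-k}e$ if $5e\nmid k$, and $P_0(a,b)=\binom{b-k}e$ otherwise. Then $P_0(k,k)=0$, while $P_0(0,u)$ is prime to $5$ by Lucas' theorem. Reducing modulo $\sqrt5$, define
$$g(x)=\sum_{X,Z\in\UU}N_{XU}^Z\,d_Xd_Z\,P_0(i(X),i(Z))\,x^{i(X)}\in\mathbb F_5[x].$$
The constant term comes from $(\one,U)$ alone and is non-zero. If $X=B$, then $Z=\widetilde W$ for some $W\in\UU$ occurring in $\psi U$, so $Z=B$ and the term vanishes. All other exponents lie in $[u,k-u]$. By Lemma \ref{polys} applied to $P_0\binom aj$, the order $m$ of $g$ at $x=1$ satisfies
$$m>2k/3-e>k/2.$$

Write $g(x)=g_1(x^t)=g_1(x)^t$, where $t$ is a power of $5$ and $g_1$ has non-zero derivative. This derivative vanishes to order at least $m/t-1$ at $1$, and its exponents lie in an interval of length $(k-2u)/t$. Hence $m-t\le k-2u$, and
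$$t>\frac{2k}3-\frac u4-(k-2u)=\frac{7u}4-\frac k3>\frac k4.$$
The interval $[u,k-u]$ lies in $(k/3,2k/3)$. So it contains at most one multiple of $t$, and that multiple is $t$ or $2t$. Thus $g$ has exactly two terms and $m=t$. Since $t>k/2$ the multiple is $t$, and
$$2k/3-e<t\le k-u<2k/3.$$
As $e$ divides both $t$ and $k-u$, this forces $t=k-u$ and $0<3u-k<3e$. Now $3u-k=2u-t$ is an odd multiple of $e$, so it equals $e$. Then $2u=t+e\equiv2\pmod4$, contradicting $4\mid u$.

\smallskip
\emph{Step 4: numerical bounds.} Put $\rho=5^vD/\ph^{6k}=5^{3v/2}\ph^{-5k}$. Expanding $\|B^3\|^2$ by \eqref{orth} and \eqref{B}, Lemma \ref{ineq}(ii) reads
\begin{equation}\label{tail}
\sum_Xd_X^2\,\ph^{-12i(X)}\le\rho.
\end{equation}
In particular $\rho\ge1$. Since $\log_\ph\sqrt5=1.67227\ldots$, this gives $v>0.9966k$. By Step 3 and parity, $v\le k-2$. These facts and Step 2 yield
\begin{equation}\label{nums}
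k>580,\qquad u>0.332k,\qquad \rho\le\ph^{0.017k},\qquad D\le\ph^{2.673k}.
\end{equation}

\smallskip
\emph{Step 5: the dimension of $B^3$.} We split the sum
$$\ph^{3k}=\sum_Y\ip{B^3}Yd_Y=\Sigma_1+\Sigma_2+\Sigma_3$$
according as $d_Y\le\ph^{0.9k}$, $\ph^{0.9k}<d_Y<\ph^{1.3k}$ or $d_Y\ge\ph^{1.3k}$.

For $\Sigma_1$, apply Lemma \ref{ineq}(i) to $y=B$. By \eqref{gaps} and $D'=D\ph^{-2k}$,
$$\|B^3\|_1\le\ph^{2k}\sum_{W\in\SD}\Big(\frac{d'_W}{d_W}\Big)^2\le\ph^{2k}(1+D'\ph^{-2u})\le2\ph^{2.01k}.$$
Hence $\Sigma_1\le2\ph^{2.91k}$.

For $\Sigma_3$, write $Y=\widetilde W$. By \eqref{BX} and \eqref{CG},
$$\sum_W\ip{B^3}{\widetilde W}d_W\le\sum_{X\in\SD}\sum_W\ip{X^2}Wd_W=\sum_{X\in\SD}d_X^2\le D.$$
In this range $f'_W=f_Y\le\ph^{0.073k}$. Lemma \ref{ineq}(iii) gives $d_Y/d_W=(f_W/f_Y)^{1/2}\le f_Y^2$. Hence $\Sigma_3\le D\ph^{0.146k}\le\ph^{2.82k}$.

For $\Sigma_2$, we show that the objects in this range carry a small part of $D$. We have $\sum_W|\chi_W(Y)|^2/f_W=1$, and $f_W\le D\ph^{-2u}$ for $W\in\SD\setminus\{\one\}$ by \eqref{gaps}. So for $Y$ in this range, Lemma \ref{ineq}(i) and \eqref{nums} give
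\begin{equation}\label{deficit}
\ip{B^4}Y\le d_Y^2+D\ph^{-2u}\le2\ph^{1.3k}d_Y\le\frac{\ph^{4k}d_Y}{2D}.
\end{equation}
The element $R=\sum_Yd_YY$ satisfies $\chi_X(R)=D\delta_{X,\one}$. By \eqref{orth},
$$\Big\|B^4-\frac{\ph^{4k}}DR\Big\|^2=\frac{\ph^{8k}}D\,\varepsilon,\qquad
\text{where }\ \varepsilon=\sum_{X\ne\one}d_X^2\ph^{-16i(X)}.$$
Comparing with \eqref{deficit}, the sum of $d_Y^2$ over the middle range is at most $4\varepsilon D$. For $X\ne\one$, \eqref{gaps} and \eqref{tail} give $\ph^{-4i(X)}\le(\rho\ph^{-u})^{1/3}$. Using \eqref{tail} again, $\varepsilon\le\rho^{4/3}\ph^{-u/3}$, so that $\rho\varepsilon\le\ph^{-0.07k}$. By Cauchy--Schwarz and Lemma \ref{ineq}(ii),
$$\Sigma_2\le(5^v\cdot4\varepsilon D)^{1/2}=2\ph^{3k}(\rho\varepsilon)^{1/2}\le2\ph^{2.97k}.$$

Altogether $\ph^{3k}\le5\ph^{2.97k}$, which is false for $k>580$.
\end{proof}

\begin{theorem}\label{golden}
Let $\CC$ be a pseudo-unitary modular category of dimension $(\sqrt5)^v\ph^k$. Then $v\ge k\ge0$, and $\CC$ is obtained by gauging a $5$-group from
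$$\CC_0\cong\Fib^{\boxtimes a}\boxtimes(\Fib^{\rev})^{\boxtimes b}\boxtimes\PP,$$
where $a+b=k$ and $\PP$ is a pointed modular category whose dimension is a power of $5$.
\end{theorem}
\begin{proof}
Take $\CC_0$ as in Lemma \ref{reduce}. Its dimension $D/|G|^2$ has the same form as $D$, so all its objects have dimensions in $\Z[\ph]$. By (F1), Theorem \ref{simple} applies to each of its simple non-pointed factors. Each such factor has dimension $\sqrt5\,\ph$, and comparing dimensions gives the remaining claims.
\end{proof}

\begin{cor}\label{fusion}
A pseudo-unitary fusion category $\mathcal A$ of dimension $(\sqrt5)^v\ph^k$ is Morita equivalent to a $G$-graded extension of $\Fib^{\boxtimes k}\boxtimes\mathrm{Vec}_H^\omega$, for some $5$-groups $G$ and $H$.
\end{cor}
\begin{proof}
Apply Theorem \ref{golden} to the center $Z(\mathcal A)$, so that $a+b=2k$. The Witt class of $\CC_0$ is trivial. The class of $\Fib$ has infinite order, while pointed classes have finite order \cite[Sections 5.3 and 6.4]{DMNO}. Hence $a=b=k$ and $\PP$ is Witt trivial, so $\PP\cong Z(\mathrm{Vec}_H^\omega)$ for some $H$ and $\omega$. Thus $\CC_0\cong Z(\Fib^{\boxtimes k}\boxtimes\mathrm{Vec}_H^\omega)$. By \cite[Theorem 1.3]{ENO2}, if $Z(\mathcal A)$ is obtained from $Z(\mathcal B)$ by gauging $G$, then $\mathcal A$ is Morita equivalent to a $G$-graded extension of $\mathcal B$.
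\end{proof}

\begin{remark}
The Fibonacci factors of $\CC_0$ need not lift to $\CC$. For example, let $\Z_5$ permute the factors of $\Fib^{\boxtimes5}$ cyclically. The center of $\Fib^{\boxtimes5}\rtimes\Z_5$ has dimension $25(\sqrt5\,\ph)^{10}$. A Fibonacci subcategory of it would centralize $\Rep(\Z_5)$ and so give a $\Z_5$-invariant object of dimension $\ph$ in $Z(\Fib)^{\boxtimes5}$. There is no such object.
\end{remark}

\section{Twist Matrices of Order Five}\label{fivesec}
Now suppose $T^5=I$. By (F1) the dimension has the form $(\sqrt5)^v\ph^k$, and we keep the notation of Section \ref{goldensec} with $N=5$. The Fibonacci factors do lift in this case. The reason is that $K\ot\OO$ has divided powers, which remove the factorial from the denominator in Lemma \ref{polys}.

\begin{lemma}\label{pd}
If $T^5=I$, then the function $X\mapsto(\sqrt5)^n\binom{i(X)}n$ lies in $K\ot\OO$ for every $n\ge0$.
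\end{lemma}
\begin{proof}
For $W\ne\one$, the two factors of $r_5^W$ are supported on the distinct characters $\chi_{W^*}$ and $\chi_\one$, so $r_5^W=0$. By (F3), $\ip{Y^5}W$ is then the number of terms in a vanishing sum of $25$th roots of unity. So it is divisible by $5$, and $Y^5\in\Z\one+5K$.

Let $J\subset K\ot\OO$ be the kernel of $\chi_\one$. For $x\in J$, the power $x^5$ is a scalar modulo $5$, and evaluating at $\one$ shows that $x^5\in5J$. Thus $\gamma(x)=x^5/5$ maps $J$ to itself. If $n=\sum_jn_j5^j\ge1$ in base $5$, then $\prod_j\gamma^{\circ j}(x)^{n_j}$ is a unit multiple of $x^n/n!$. Hence $x^n/n!\in J$.

It follows that the series $\log(1+x)$ converges in $J$. Apply this to $1+x=\ph^{-2k}B^2$, whose values are $q^{i(X)}$ with $q=\ph^{-4}$. The $5$-adic logarithm of $q$ is a unit multiple of $\sqrt5$, so the function $z(X)=\sqrt5\,i(X)$ lies in $J$. Finally,
$$\sum_n(\sqrt5)^n\binom{i(X)}nt^n=\sum_j\frac{z(X)^j}{j!}\lambda(t)^j,\qquad
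\lambda(t)=\frac{\log(1+\sqrt5\,t)}{\sqrt5}\in t\OO[[t]].$$
Comparing coefficients of $t^n$ proves the lemma.
\end{proof}

\begin{theorem}\label{five}
A pseudo-unitary modular category $\CC$ satisfies $T^5=I$ if and only if it is braided equivalent to
$$\Fib^{\boxtimes a}\boxtimes(\Fib^{\rev})^{\boxtimes b}\boxtimes\II,$$
where $\II$ is a modular subcategory of $\Rep(D^\omega H)$, the finite group $H$ has exponent dividing $5$, and the class $\omega$ restricts trivially to every cyclic subgroup.
\end{theorem}
\begin{proof}
By \cite[Theorems 7.7 and 9.2, Corollary 7.8]{NS1}, the conditions on $H$ and $\omega$ say exactly that $\Rep(D^\omega H)$ has $T^5=I$. So they are sufficient.

Conversely, assume $T^5=I$. Let $\FF$ be the fusion subcategory generated by $\SD$, and let $\II$ be its centralizer. A simple object $X$ lies in $\II$ if and only if $\chi_X(W)=d_W$ for all $W\in\SD$ \cite[Prop. 2.5]{Mu}. By \eqref{B} and \eqref{CG} this means $i(X)=0$. In particular $\dim(\II)$ is a positive integer.

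The indicator function of $\II$ is $\binom{k-i(X)}k$. By Lemma \ref{pd}, its product with $(\sqrt5)^k$ lies in $K\ot\OO$. Proposition \ref{cong} with $Y=\one$ shows that $(\sqrt5)^{v-k}$ divides $\dim(\II)$. By \cite[Theorem 3.2]{Mu},
\begin{equation}\label{upper}
\dim(\FF)=D/\dim(\II)\le(\sqrt5\,\ph)^k.
\end{equation}

Let $\EE=\Rep(G)$ and $\CC_0$ be as in Theorem \ref{golden}. The simple objects of $\EE$ have level $0$, so $\FF\subset\EE'\cong\CC_0^G$. Let $\tau$ be the generator of one of the $k$ Fibonacci factors of $\CC_0$. The simple objects of $\CC_0^G$ lying over the orbit of $\tau$ correspond to the simple modules of a twisted group algebra of its stabilizer \cite{BN}. The stabilizer has odd order, so these modules have odd dimensions, and hence there is an odd number of them. Duality permutes these objects, so it fixes one, and that one belongs to $\FF$.

The image of the braided functor $\FF\to\CC_0$ therefore contains all $k$ Fibonacci factors. By \eqref{upper} and \cite[Section 6.3]{EGNO}, the functor is an equivalence onto their product. So $\FF$ is modular and $\CC\cong\FF\boxtimes\II$ by \cite[Theorem 4.2]{Mu}.

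The dimension of $\II$ is a power of $5$, and we finish as in \cite[Theorem 3.2]{BR}. The category $\II$ is integral \cite[Corollary 3.11]{GN} and nilpotent \cite[Theorem 8.28]{ENO}, hence group-theoretical \cite[Theorem 6.10]{DGNO1}. Thus $\II\subset Z(\II)\cong\Rep(D^\omega H)$ for some $H$ and $\omega$. Finally, $Z(\II)\cong\II\boxtimes\II^{\rev}$ has $T^5=I$.
\end{proof}

\section{Conclusions and Future Directions}\label{conclusions}
Theorem \ref{five} and \cite{BR} together describe the pseudo-unitary modular categories whose twist matrix has order at most $6$. Apart from finite group data, the only ingredients are the two Fibonacci categories. Our results carry over to Galois conjugates of pseudo-unitary categories. They do not cover all modular categories: the product of a Fibonacci and a Yang--Lee category has $T^5=I$ and no pseudo-unitary conjugate. We use positivity of dimensions to bound the change of level in a tensor product, and we do not know how to avoid it.

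For other odd prime powers, Lemma \ref{reduce} and Theorem \ref{poly} reduce the classification, up to gauging and pointed factors, to simple categories in which every non-trivial simple object has dimension at least $D^{1/c_N}$. We have not shown that there are finitely many of these. The exclusion in Theorem \ref{simple} depends on the numerical value of $\log_\ph\sqrt5$, so a further idea seems to be needed for the following analogue of the restricted Burnside problem.

\begin{question}
For each $N$, are there only finitely many simple pseudo-unitary modular categories with $T^N=I$?
\end{question}

\end{document}
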